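\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Weak biharmonic wave maps into spheres]{A short construction of weak biharmonic wave maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Herr, Lamm and Schnaubelt that biharmonic wave maps into spheres exist globally, in the weak sense, for all data of finite energy. Replacing the bi-Laplacian by its Yosida approximation gives an ordinary differential equation which preserves the sphere and has an exact conservation law, and a single weak limit yields the solution.
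\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S^l\subset\R^{l+1}$ be the unit sphere. A map $u:\R\times\R^n\to S^l$ is a biharmonic wave map if the action
\[
\Phi(u)=\frac12\int_{\R\times\R^n}\big(|\partial_tu|^2-|\Delta u|^2\big)\,dt\,dx
\]
is stationary at $u$ among sphere-valued maps. For smooth $u$ this says that $(\partial_t^2+\Delta^2)u\perp T_uS^l$ or, with the normal component written out,
\begin{equation}\label{eq:bwm}
(\partial_t^2+\Delta^2)u=\big[\,|\Delta u|^2-|\partial_tu|^2-\Delta|\nabla u|^2-2\Div\langle\Delta u,\nabla u\rangle\big]\,u .
\end{equation}
The brackets $\langle\cdot,\cdot\rangle$ stand for the scalar product of $\R^{l+1}$. Function spaces are taken over $\R^n$ unless another domain is indicated, and we omit their targets. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$.

We use the notion of weak solution from \cite{HLS}. It is built on the energy
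\[
E[u](t)=\tfrac12\|\partial_tu(t)\|^2+\tfrac12\|\Delta u(t)\|^2
\]
and on the following classes of $\R^{l+1}$-valued maps:
\begin{align*}
Z&=\{u\in L^\infty(\R\times\R^n)\,:\,|u|=1\text{ a.e.},\ \ \partial_tu,\Delta u\in L^2_\loc(\R;L^2)\},\\
W&=\{\phi\in L^\infty(\R\times\R^n)\,:\,|\partial_t\phi|,|\nabla\phi|^2,|\Delta\phi|\in L^2(\R\times\R^n),\\
&\hspace{12em}\phi\text{ has compact support in }t\}.
\end{align*}
Recall that $f,\Delta f\in L^2_\loc$ implies $f\in H^2_\loc$. For $u\in Z$ we may therefore differentiate $|u|^2=1$ and find
\begin{equation}\label{eq:sphere}
\langle\partial_tu,u\rangle=0,\qquad \langle\Delta u,u\rangle=-|\nabla u|^2,\qquad |\nabla u|^2\le|\Delta u| .
\end{equation}
Put
\[
Q(u,\phi)=\int_{\R\times\R^n}\big(-\langle\partial_tu,\partial_t\phi\rangle+\langle\Delta u,\Delta\phi\rangle\big)\,dt\,dx .
\]
We call $u\in Z$ a \emph{weak solution} of \eqref{eq:bwm} if, for every $\phi\in W$ and with $f=\langle u,\phi\rangle$,
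\begin{equation}\label{eq:weak}
Q(u,\phi)=\int_{\R\times\R^n}\!\big((|\Delta u|^2-|\partial_tu|^2)f-|\nabla u|^2\Delta f+2\langle\Delta u,\nabla u\rangle\cdot\nabla f\big)\,dt\,dx .
\end{equation}
In particular $Q(u,\phi)=0$ whenever $\phi$ is tangent to $S^l$ along $u$.

For second order wave maps, global weak solutions were obtained by Shatah \cite{Sh} for spheres and by Freire \cite{Fr} for compact homogeneous targets, in both cases through a Ginzburg--Landau penalization. Herr, Lamm and Schnaubelt carried this method over to \eqref{eq:bwm}. Our purpose is to give a simpler proof of their result, which holds for all $n,l\ge1$.

\begin{theorem}[{\cite[Theorem~1.1]{HLS}}]\label{thm:main}
Assume that $u_0\in L^\infty$ and $\Delta u_0,u_1\in L^2$, and that $u_0\in S^l$ and $u_1\in T_{u_0}S^l$ almost everywhere. Then \eqref{eq:bwm} has a weak solution $u\in Z$ with $u(0)=u_0$ and $\partial_tu(0)=u_1$ and with the following properties.
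\begin{enumerate}
\item[(a)] The maps $\partial_tu,\Delta u:\R\to L^2$ are bounded and weakly continuous, and $u-u_0:\R\to H^\theta$ is weakly continuous for every $\theta\in[0,2)$.
\item[(b)] For every $t\in\R$ we have $u(t)\in S^l$ and $\partial_tu(t)\in T_{u(t)}S^l$ a.e.\ in $\R^n$.
\item[(c)] For every $t\in\R$ we have $E[u](t)\le E[u](0)=\frac12\|u_1\|^2+\frac12\|\Delta u_0\|^2=:E_0$.
\end{enumerate}
\end{theorem}

In \cite{HLS} the penalized equation is solved by semigroup theory and three auxiliary approximations, so that four limits are taken in succession. The constraint and the initial velocity are recovered afterwards. We stay on the sphere throughout and replace $\Delta^2$ by its Yosida approximation $B=\Delta^2(1+\ep\Delta^2)^{-1}$, see \cite{Yo}. Since $B$ is bounded, the condition $\partial_t^2u+Bu\perp T_uS^l$ is an ordinary differential equation in a Banach space. The reason for this choice of $B$ is that $w=(1+\ep\Delta^2)^{-1}u$ satisfies
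\begin{equation}\label{eq:key}
Bu\wedge u=\Delta^2w\wedge(w+\ep\Delta^2w)=\Delta^2w\wedge w .
\end{equation}
Thus the regularized problem retains the divergence structure of \eqref{eq:bwm}, with no commutator to estimate. One limit $\ep\to0$ then gives all assertions of Theorem~\ref{thm:main}. The main tools are the theorems of Picard--Lindel\"of, Arzel\`a--Ascoli and Rellich.

Several ingredients are taken from earlier work. Passing to the limit in a conservation law is Shatah's idea, and the law for \eqref{eq:bwm} was found in \cite{HLS}. Sulem, Sulem and Bardos \cite{SSB} approximated Schr\"odinger maps by sphere-valued ordinary differential equations on a lattice. Karper and Weber \cite{KW} used the angular momentum as an unknown in a difference scheme for wave maps, and we recover the velocity from it as they do. Closest to our approximation is the finite element scheme of Ba\v{n}as and Herr \cite{BH} for biharmonic wave maps into $S^2$ on bounded domains of dimension at most three. It also enforces the constraint by a Lagrange multiplier, but it lacks a product rule, and its convergence proof uses stabilizing terms beyond dimension one. Other regularizations of wave maps that respect the target are the viscous one of Zhou \cite{Zh} and the variational one of Geng and Wang \cite{GW}. For smoother biharmonic wave maps we refer to \cite{HLSS} and \cite{Sc}. What we add is the use of the resolvent through \eqref{eq:key}, which we have not seen elsewhere in this context. No result of these papers is needed below.

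\section{The conservation law}\label{sec:law}

For $a,b\in\R^{l+1}$ let $a\wedge b$ be the skew-symmetric matrix $ab^T-ba^T$. Its Euclidean scalar product with a skew-symmetric matrix $A$ equals $2\langle a,Ab\rangle$, and
\begin{equation}\label{eq:proj}
(a\wedge b)\,b=a-\langle a,b\rangle b\qquad\text{if }|b|=1 .
\end{equation}
For $w\in H^2_\loc$ we define the matrix-valued distribution
\[
N(w)=\Delta(\Delta w\wedge w)-2\sum_{i=1}^n\partial_i(\Delta w\wedge\partial_iw).
\]
The product rule and $\Delta w\wedge\Delta w=0$ show that
\begin{equation}\label{eq:N}
N(w)=\Delta^2w\wedge w\qquad\text{if }w,\Delta w\in H^2_\loc .
\end{equation}
For a ball $K$ and $\ph\in C_c^\infty(K)$ the definition gives
\begin{equation}\label{eq:Nbound}
|N(w)[\ph]|\le C\|\ph\|_{C^2}\|w\|_{H^2(K)}^2 .
\end{equation}
By Rellich's theorem, weak convergence in $H^2_\loc$ implies strong convergence in $H^1_\loc$. Hence
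\begin{equation}\label{eq:Ncont}
w_j\rightharpoonup w\ \text{ in }H^2_\loc\quad\Longrightarrow\quad N(w_j)\to N(w)\ \text{ in }\mathcal D'(\R^n).
\end{equation}

The next lemma reduces \eqref{eq:bwm} to the conservation of angular momentum. It is one implication of \cite[Lemma~2.1]{HLS}, proved with the same test function in matrix notation. We include the density argument that permits this choice.

\begin{lemma}\label{lem:law}
If $u\in Z$ satisfies
\begin{equation}\label{eq:law}
\partial_t(\partial_tu\wedge u)+N(u)=0\qquad\text{in }\mathcal D'(\R\times\R^n),
\end{equation}
then $u$ is a weak solution of \eqref{eq:bwm}.
\end{lemma}

\begin{proof}
In this proof all function spaces and integrals are taken over $\R\times\R^n$. Testing \eqref{eq:law} with a skew-symmetric matrix field $A\in C_c^\infty$ gives
\begin{equation}\label{eq:test}
\int\Big(-\langle\partial_tu,(\partial_tA)u\rangle+\langle\Delta u,(\Delta A)u\rangle+2\sum_{i=1}^n\langle\Delta u,(\partial_iA)\partial_iu\rangle\Big)\,dt\,dx=0 .
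\end{equation}
Given $\phi\in W$, we claim that \eqref{eq:test} also holds for $A=\phi\wedge u$. By \eqref{eq:sphere}, $\nabla u$ is in $L^4$ on bounded time intervals, so $\partial_tA,\Delta A\in L^2$ and $\nabla A\in L^4$. As $A$ has compact support in $t$, integrating $\partial_tA$ gives $A\in L^2$. Consequently $\nabla A\in L^2$, and $A\in L^4$ because $A$ is bounded. A cut-off in $x$ followed by mollification thus yields skew-symmetric $A_k\in C_c^\infty$, supported in a fixed time interval, such that
\[
(\partial_tA_k,\Delta A_k,\nabla A_k)\to(\partial_tA,\Delta A,\nabla A)\qquad\text{in }L^2\times L^2\times L^4 .
\]
The claim follows by H\"older's inequality.

Since $\langle\partial_tu,A\partial_tu\rangle=\langle\Delta u,A\Delta u\rangle=0$, identity \eqref{eq:test} says that $Q(u,Au)=0$. By \eqref{eq:proj} we have $Au=\phi-fu$ with $f=\langle u,\phi\rangle$. Therefore $Q(u,\phi)$ equals
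\begin{align*}
Q(u,fu)=\int\big(&(|\Delta u|^2-|\partial_tu|^2)f-\langle\partial_tu,u\rangle\partial_tf\\
&+\langle\Delta u,u\rangle\Delta f+2\langle\Delta u,\nabla u\rangle\cdot\nabla f\big)\,dt\,dx ,
\end{align*}
and \eqref{eq:sphere} turns this into \eqref{eq:weak}.
\end{proof}

\section{Construction of a global weak solution}\label{sec:exist}

Fix data $u_0,u_1$ as in Theorem~\ref{thm:main} and let $0<\ep\le1$. The resolvent $J=(1+\ep\Delta^2)^{-1}:L^2\to H^4$ has the symbol
\[
\frac1{1+\ep|\xi|^4}=\int_0^\infty e^{-s}e^{-s\ep|\xi|^4}\,ds .
\]
The kernel of the multiplier $e^{-r|\xi|^4}$ is a Schwartz function whose $L^1$ norm, by scaling, does not depend on $r>0$. So $J$ is the convolution with an integrable function. In particular, it is also bounded on $L^\infty$, and on $L^2+L^\infty$ it commutes with $\Delta$ and satisfies $Jf+\ep\Delta^2Jf=f$. The operator
\[
B=\Delta^2J=\ep^{-1}(1-J)
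\]
is thus bounded on $L^\infty$ and on $X:=L^2\cap L^\infty$. Although $u_0\notin L^2$, we have $Bu_0=\Delta J\Delta u_0\in L^2$, and hence $Bu_0\in X$.

Let $u_{1,\ep}\in X$ be equal to $u_1$ where $|u_1|\le1/\ep$ and to $0$ elsewhere. Our approximate problem is
\begin{equation}\label{eq:ode}
\begin{gathered}
\partial_t^2u+Bu=\lambda u,\qquad\lambda=\langle Bu,u\rangle-|\partial_tu|^2,\\
u(0)=u_0,\qquad\partial_tu(0)=u_{1,\ep}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:ode}
Problem \eqref{eq:ode} has a solution $u_\ep\in u_0+C^2(\R;X)$ with $|u_\ep|=1$. For all $t\in\R$, the maps $u_\ep$ and $w_\ep=Ju_\ep$ satisfy
\begin{gather}
\|\partial_tu_\ep\|^2+\|\Delta w_\ep\|^2+\ep^{-1}\|u_\ep-w_\ep\|^2\le2E_0,\label{eq:energy}\\
\partial_t(\partial_tu_\ep\wedge u_\ep)+N(w_\ep)=0.\label{eq:lawep}
\end{gather}
\end{lemma}

\begin{proof}
1) We drop the index $\ep$ and view \eqref{eq:ode} as a first order system for $(u-u_0,\partial_tu)\in X\times X$. Its right-hand side is a continuous polynomial map, since $Bu_0\in X$ and multiplication is bounded from $X\times L^\infty$ to $X$. It is therefore Lipschitz on bounded sets. The Picard--Lindel\"of theorem gives a solution on a maximal interval $I$, and $I=\R$ provided that $(u-u_0,\partial_tu)$ is bounded in $X\times X$ on bounded subsets of $I$.

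The function $g=|u|^2-1\in C^2(I;L^\infty)$ solves the linear equation
\[
\partial_t^2g=2|\partial_tu|^2-2\langle Bu,u\rangle+2\lambda|u|^2=2\lambda g
\]
with $g(0)=\partial_tg(0)=0$. Hence $|u|=1$ and $\langle\partial_tu,u\rangle=0$ on $I$. Multiplying \eqref{eq:ode} by $\partial_tu$, we obtain
\begin{equation}\label{eq:speed}
\partial_t|\partial_tu|^2=-2\langle Bu,\partial_tu\rangle .
\end{equation}

\smallskip
2) Note that $\Delta w=J\Delta u_0+\Delta J(u-u_0)\in C^1(I;H^2)$ and $\partial_tw=J\partial_tu\in C(I;H^4)$. We insert $Bu=\Delta^2w$ and $u=w+\ep\Delta^2w$ on the right of \eqref{eq:speed} and integrate over $\R^n$:
\[
\frac{d}{dt}\|\partial_tu\|^2=-2(\Delta^2w,\partial_tw+\ep\Delta^2\partial_tw)=-\frac{d}{dt}\big(\|\Delta w\|^2+\ep\|\Delta^2w\|^2\big).
\]
As $\ep\|\Delta^2w\|^2=\ep^{-1}\|u-w\|^2$, the left-hand side of \eqref{eq:energy} is constant on $I$. By Plancherel's theorem its value at $t=0$ is
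\[
\|u_{1,\ep}\|^2+\int_{\R^n}\frac{|\widehat{\Delta u_0}(\xi)|^2}{1+\ep|\xi|^4}\,d\xi\le2E_0 .
\]

\smallskip
3) From $|u|=1$ we get $\|Bu\|_{L^\infty}\le C_\ep$. By \eqref{eq:speed} and Gronwall's inequality, $\partial_tu$ is bounded in $L^\infty$ on bounded subsets of $I$. It is bounded in $L^2$ by Step~2), and integration in $t$ then bounds $u-u_0$ in $X$ on such sets. Thus $I=\R$. Finally, \eqref{eq:ode}, \eqref{eq:key} and \eqref{eq:N} give
\[
\partial_t(\partial_tu\wedge u)=\partial_t^2u\wedge u=-Bu\wedge u=-\Delta^2w\wedge w=-N(w).\qedhere
\]
\end{proof}

We now let $\ep\to0$. The conservation law makes the angular momentum weakly equicontinuous in time, so the limit can be taken at every fixed $t$. The initial conditions and the statements for all times then need no separate argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1) Set $m_\ep=\partial_tu_\ep\wedge u_\ep$. By \eqref{eq:energy}, with constants depending only on $E_0$,
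\[
\|m_\ep(t)\|\le C,\qquad\|u_\ep(t)-u_\ep(s)\|\le C|t-s|,\qquad\|u_\ep(t)-w_\ep(t)\|\le C\sqrt\ep .
\]
Since also $\|\Delta(w_\ep(t)-u_0)\|\le C$, it follows that
\begin{equation}\label{eq:H2}
\|w_\ep(t)-u_0\|_{H^2}\le C(1+|t|).
\end{equation}
Let $\ph\in C_c^\infty(\R^n)$. These bounds, together with \eqref{eq:lawep}, \eqref{eq:Nbound} and $u_0\in H^2_\loc$, show that the functions
\[
t\mapsto\int_{\R^n}(u_\ep(t)-u_0)\,\ph\,dx\qquad\text{and}\qquad t\mapsto\int_{\R^n}m_\ep(t)\,\ph\,dx
\]
are bounded in $C^1([-T,T])$ for each $T$, uniformly in $\ep$. By the Arzel\`a--Ascoli theorem and a diagonal argument, they converge locally uniformly along a sequence $\ep_j\to0$ for all $\ph$ in a countable dense subset of $L^2$. The $L^2$ bounds extend this to all $\ph\in L^2$. Along this sequence, to which we restrict $\ep$ from now on, we thus have
\[
u_\ep(t)-u_0\rightharpoonup u(t)-u_0,\qquad m_\ep(t)\rightharpoonup m(t)\qquad\text{in $L^2$ for every }t\in\R,
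\]
where $m:\R\to L^2$ is weakly continuous, $u-u_0:\R\to L^2$ is Lipschitz, and $u(0)=u_0$.

Because $\|u_\ep(t)-w_\ep(t)\|\to0$, estimate \eqref{eq:H2} and Rellich's theorem yield
\begin{equation}\label{eq:conv}
w_\ep(t)-u_0\rightharpoonup u(t)-u_0\ \text{ in }H^2,\qquad u_\ep(t)\to u(t)\ \text{ in }L^2_\loc
\end{equation}
for every $t$. In particular $|u(t)|=1$ a.e. Moreover, $u-u_0$ is continuous in $L^2$ and locally bounded in $H^2$, hence weakly continuous in $H^2$. So $\Delta u$ is weakly continuous in $L^2$, and $u-u_0$ is weakly continuous in $H^\theta$ for $0\le\theta\le2$.

\smallskip
2) We use the following observation. If $a_j\rightharpoonup a$ in $L^2$ and $b_j\to b$ in $L^2_\loc$ with $|b_j|\le1$, then $a_jb_j\rightharpoonup ab$ in $L^2$, since the products are bounded in $L^2$ and converge as distributions. It shows that $mu:\R\to L^2$ is weakly continuous and, with \eqref{eq:proj}, that
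\begin{equation}\label{eq:vel}
\partial_tu_\ep(t)=m_\ep(t)u_\ep(t)\rightharpoonup m(t)u(t)\qquad\text{in $L^2$ for every }t\in\R .
\end{equation}
Integrating in time, we find $u(t)=u_0+\int_0^tm(s)u(s)\,ds$, that is, $\partial_tu=mu$. This vector is orthogonal to $u$ at every time because $m$ is skew-symmetric. At $t=0$, \eqref{eq:vel} reads $\partial_tu(0)=\lim u_{1,\ep}=u_1$. By \eqref{eq:conv}, \eqref{eq:vel} and weak lower semicontinuity, \eqref{eq:energy} gives $E[u](t)\le E_0$ for every $t$. Hence $u\in Z$, and (a), (b) and (c) hold.

\smallskip
3) The same observation, applied to $m_\ep=\partial_tu_\ep\wedge u_\ep$, gives $m=\partial_tu\wedge u$. By \eqref{eq:conv} and \eqref{eq:Ncont} we have $N(w_\ep(t))\to N(u(t))$ in $\mathcal D'(\R^n)$ for every $t$. We test \eqref{eq:lawep} with a function in $C_c^\infty(\R\times\R^n)$ and let $\ep\to0$. Dominated convergence applies to the time integral by \eqref{eq:Nbound}, \eqref{eq:H2} and the bound on $m_\ep$. The result is \eqref{eq:law}, so $u$ is a weak solution by Lemma~\ref{lem:law}.
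\end{proof}

\end{document}
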